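\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Inst}{Instrl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
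\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title[Inner ideals and Moufang buildings]{Inner ideals and structurable algebras of arbitrary dimension: Moufang buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a simple structurable algebra, possibly infinite-dimensional, over a field of characteristic not $2$ or $3$. We show that the proper non-trivial inner ideals of its Tits--Kantor--Koecher Lie algebra are the shadows of a spherical building if and only if they satisfy the descending chain condition. The building is then Moufang, and we describe its root groups. Every irreducible spherical Moufang building of rank at least two in these characteristics arises in this way, and it determines the Lie ring.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible spherical \emph{Moufang buildings} of rank at least two were classified by Jacques Tits and Richard Weiss \cite{Tits,TW}. Outside characteristics $2$ and $3$, they come from simple algebraic groups or from classical groups. Many of the classical ones are not algebraic, because a skew field may have infinite dimension over its center and a hermitian form may have an infinite-dimensional anisotropic part.

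Tom De Medts and Jeroen Meulewaeter \cite{DMM} obtained buildings of small rank from the \emph{inner ideals} of the Tits--Kantor--Koecher (TKK) Lie algebra $K(\A)$ of a finite-dimensional structurable algebra $\A$. They treated three families: division algebras give Moufang sets, doubles of alternative division algebras give dual doubles of Moufang triangles, and the algebras $M(J,1)$ of cubic Jordan division algebras give Moufang hexagons.

Here we treat all simple structurable algebras, in any dimension. Shadows are defined in Section~\ref{ss:buildings}.

\begin{maintheorem}
Let $\A$ be a simple structurable algebra of arbitrary dimension over a field of characteristic not $2$ or $3$. Order the set $\GG$ of proper non-trivial inner ideals of $K(\A)$ by inclusion.
\begin{enumerate}
\item $\GG$ is a shadow poset of a spherical building if and only if it satisfies the descending chain condition. In that case $K(\A)$ is graded by an irreducible root system $\Phi$, and $\GG$ is the root shadow poset of a Moufang building $\Delta(\A)$ of type $\Phi$, whose root groups are obtained by exponentiating the root spaces (Theorems~\ref{th:shadows} and~\ref{th:struct}).
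\item $\GG$ is a Moufang set if and only if $\A$ is a division algebra. If $\Delta(\A)$ has rank two, then $\GG$ is a Moufang quadrangle, a Moufang hexagon or the dual double of a Moufang triangle (Corollary~\ref{co:lowrank}).
\item Let $\Delta$ be an irreducible spherical Moufang building of rank at least two whose root groups have no elements of order $2$ or $3$. Then $\Delta\cong\Delta(\A)$ for some $\A$ as in {\rm (i)}, and $\Delta$ determines the Lie ring $K(\A)$ up to isomorphism (Theorems~\ref{th:unique} and~\ref{th:exist}).
\end{enumerate}
\end{maintheorem}

Thus, in rank at least two, inner ideals give a bijection between the isomorphism classes of these Lie rings and of these buildings. In rank one we do not claim that every Moufang set arises.

\medskip

The closest earlier result is due to Arjeh Cohen \cite{Cohen}. Extending work of John Faulkner \cite{Faulkner}, he matched the inner ideals of the simple Lie algebra of a simple algebraic group with the Galois-invariant shadows of its building over the separable closure. Anastasia Stavrova \cite{Stavrova} showed that $K(\A)$ is such a Lie algebra when $\A$ is finite-dimensional and central simple, so these two papers together describe $\GG$ in finite dimension. Hans Cuypers and Meulewaeter \cite{CM} built the geometry for simple Lie algebras generated by pure extremal elements, and a uniqueness theorem in that setting appears in \cite{CRS}. Both approaches need one-dimensional inner ideals, at least after a field extension. In our situation there need be no such inner ideals and no algebraic group.

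On the algebraic side, Georgia Benkart \cite{Benkart} began the study of the descending chain condition on inner ideals. Antonio Fern\'andez L\'opez, Esther Garc\'ia and Miguel G\'omez Lozano \cite{FGG} described the simple non-degenerate Lie algebras with this condition in characteristic $0$ or larger than $7$, using Zelmanov's classification of Lie algebras with a finite grading. With Erhard Neher, they showed how inner ideals produce gradings when $30$ is invertible \cite{FGGN}. We also work with gradings, but we construct the root system and the building directly, and we include characteristics $5$ and $7$. Characteristic $5$ needs a separate argument to show that the relevant exponentials are automorphisms (Proposition~\ref{pr:exp}). Classification results enter only in the last two sections, through \cite{Stavrova} and \cite{Tits,TW}.

\subsection{Organization of the paper}

Section~\ref{se:prelim} collects background material. In Section~\ref{se:points} we study minimal inner ideals, and in Section~\ref{se:roots} we refine a given grading to a grading by a root system. Section~\ref{se:shadows} constructs the building and determines all inner ideals. We prove (i) and (ii) in Section~\ref{se:struct} and (iii) in Section~\ref{se:converse}.

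\subsection{Assumptions}

The base field $k$ has characteristic not $2$ or $3$. There is no restriction on dimensions. Buildings are thick, and automorphisms act on the left.

\section{Preliminaries}\label{se:prelim}

\subsection{Structurable algebras}

A unital algebra $\A$ with involution is \emph{structurable} \cite{Allison78} if the operators $V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$ satisfy
\[ [V_{x,y},V_{z,w}]=V_{V_{x,y}z,w}-V_{z,V_{y,x}w}. \]
It is a \emph{division algebra} if for each $a\ne0$ there is an $\hat a$ with $V_{a,\hat a}=\id$; it is then simple. Let $\Sk$ be the space of skew elements and $\Inst(\A)$ the span of the $V_{x,y}$. The TKK Lie algebra
\[ K(\A)=\Sk_-\oplus\A_-\oplus\Inst(\A)\oplus\A_+\oplus\Sk_+ \]
is $5$-graded by the eigenspaces of $\ad_{\id}$; see \cite{Allison79} or \cite[\S2.1]{DMM}. Among its brackets are $[a_+,b_-]=V_{a,b}$, $[a_\pm,b_\pm]=(a\bar b-b\bar a)_\pm$ and $[s_\pm,a_\mp]=(sa)_\pm$.

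\begin{lemma}\label{le:simple}
If $\A$ is simple, then so is $K(\A)$.
\end{lemma}
\begin{proof}
An ideal $I$ of $K(\A)$ is graded. Let $B=\{a\mid a_+\in I\cap\A_+\}$. For $a\in B$ and $z\in\A$, the elements $(a-\bar a)z$ and $V_{a,1}z$ lie in $B$. Taking $z=1$ shows that $\bar B=B$, and taking $a$ skew or hermitian shows that $B\A\le B$. So $B$ is an ideal of $\A$. If $B=\A$, then $\id\in I$ and $I=K(\A)$. The same applies to $I\cap\A_-$. If both intersections vanish, then $I$ centralizes $\A_\pm$, and hence $I=0$.
\end{proof}

\subsection{Inner ideals}

Let $\LL$ be a Lie algebra. A subspace $I$ with $[I,[I,\LL]]\le I$ is an \emph{inner ideal}; equivalently, $[I,\LL]$ normalizes $I$. We call $\LL$ \emph{non-degenerate} if $\ad_x^2=0$ implies $x=0$, and we call $x$ a \emph{Jordan element} if $\ad_x^3=0$. All elements of an abelian inner ideal are Jordan elements. If $\ad_x^5=0$, we write $\exp(x)=\sum_{i\le4}\ad_x^i/i!$. This operator determines $\ad_x$. For a Jordan element it is an automorphism, by the Leibniz rule.

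\begin{lemma}[{\cite[Lemmas 1.7, 1.8]{Benkart}, \cite[\S2.2]{DMM}}]\label{le:jordan}
Let $x$ be a Jordan element and $I$ an inner ideal. Then $[x,[x,I]]$ is an abelian inner ideal, and $\ad_{[x,[x,y]]}^2=\ad_x^2\ad_y^2\ad_x^2$ for all $y\in\LL$.
\end{lemma}

A \emph{point} is a minimal non-zero abelian inner ideal. If $\LL$ is non-degenerate, then a point $I$ equals $[e,[e,\LL]]$ for every non-zero $e\in I$.

\subsection{Gradings}\label{ss:gradings}

By a \emph{grading} we mean a decomposition $\LL=\bigoplus_{\beta\in\EE}\LL^\beta$ over a real vector space $\EE$, with $[\LL^\beta,\LL^\gamma]\le\LL^{\beta+\gamma}$, such that $\Phi=\{\beta\neq0\mid\LL^\beta\ne0\}$ is finite, non-empty and spans $\EE$. We keep subscripts for $5$-gradings. For $X\subseteq\EE$ put $\LL^X=\sum_{\beta\in X}\LL^\beta$. The \emph{weights} of $x\in\LL$ are the $\beta$ for which the component $x^\beta$ is non-zero. A grading over $\EE'$ is a \emph{refinement} if it induces the given grading through a linear map $\EE'\to\EE$.

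Fix an inner product on $\EE$ that is invariant under the finite group of linear maps permuting $\Phi$. Put $\beta^\vee=2(\beta,\cdot)/(\beta,\beta)$ and $s_\beta(\gamma)=\gamma-\beta^\vee(\gamma)\beta$. Let $\Pi$ be the convex hull of $\Phi\cup\{0\}$. \emph{Vertices} and \emph{faces} are those of $\Pi$, and faces are non-empty and proper.

If $\LL$ is non-degenerate, then $\Pi=-\Pi$. Indeed, otherwise some linear form has maximum $n$ and minimum larger than $-n$ on $\Pi$, and the elements $x$ of degree $n$ satisfy $\ad_x^2=0$. If $\Pi=-\Pi$, a similar count of degrees shows that every \emph{face space} $\LL^F$ is an abelian inner ideal.

Let $\ell$ be a linear form that is injective on $\Phi\cup\{0\}$. The \emph{leading term} of $x\neq0$ is its non-zero component $x^\beta$ with $\ell(\beta)$ maximal. For a subspace $I$, let $\lt(I)$ be the span of the leading terms of its non-zero elements. If $I$ is an ideal or an abelian inner ideal, then so is the homogeneous subspace $\lt(I)$. If $I\lneq I'$, then $\lt(I)\lneq\lt(I')$.

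An \emph{$\mathfrak{sl}_2$-pair} is a pair $(e,f)$ of non-zero elements such that $h=[e,f]$ satisfies $[h,e]=2e$ and $[h,f]=-2f$. It is an \emph{idempotent} if $e$ and $f$ are Jordan elements. The following facts are standard; compare \cite[\S2]{Benkart}.

\begin{lemma}\label{le:sl2}
\begin{enumerate}
\item A non-zero Jordan element $e\in[e,[e,\LL]]$ belongs to an $\mathfrak{sl}_2$-pair $(e,f)$. If $\LL$ is graded and $e\in\LL^\beta$, we can take $f\in\LL^{-\beta}$.
\item If $(e,f)$ is an idempotent, then $\LL$ is a sum of irreducible $\langle e,h,f\rangle$-modules of highest weights $0$, $1$ and $2$. The eigenspaces $\LL_{-2},\dots,\LL_2$ of $\ad_h$ form a $\mathbb Z$-grading, and $w=\exp(e)\exp(-f)\exp(e)$ maps $\LL_i$ onto $\LL_{-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $y$ (in $\LL^{-\beta}$) with $[e,[e,y]]=-2e$, and put $E=\ad_e$ and $H=\ad_{[e,y]}$. Since $[E^n,\ad_y]=n(H-n+1)E^{n-1}$, the operator $H-n+1$ maps $\ker E\cap E^{n-1}\LL$ into $\ker E\cap E^n\LL$ for $n=1,2,3$. So $H(H-1)(H-2)$ vanishes on $\ker E$, and $H+2$ is invertible there. As $(H+2)y\in\ker E$, there is a $z\in\ker E$ (in $\LL^{-\beta}$) with $(H+2)z=(H+2)y$. Take $f=y-z$.

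(ii) The first claim is Jacobson's complete reducibility theorem \cite{Jacobson}. For an indeterminate $\tau$, the automorphism $\exp(\tau e)\exp(-\tau^{-1}f)\exp(\tau e)w^{-1}$ of $\LL\otimes k(\tau)$ acts on $\LL_i$ as $\tau^i$. So we have a $\mathbb Z$-grading, also in characteristic $5$.
\end{proof}

In the situation of (ii), $\LL_2=[e,[e,\LL]]$, and the maps $\ad_e\colon\LL_{-1}\to\LL_1$ and $\ad_e^2\colon\LL_{-2}\to\LL_2$ are bijective. If $C$ is the centralizer of $\{e,f\}$, then $\LL_0=C\oplus[e,\LL_{-2}]$ and $\ker\ad_e=C\oplus\LL_1\oplus\LL_2$.

\subsection{Moufang buildings and shadows}\label{ss:buildings}

Let $\Phi$ be an irreducible root system, not necessarily reduced, with Weyl group $W$, a fixed positive system, simple reflections $S$ and highest root $\theta$. Let $G$ be a group generated by non-trivial subgroups $U_\beta$ ($\beta\in\Phi$) that depend only on the ray $\RR_{>0}\beta$. Let $T\le G$ normalize each $U_\beta$, and put $U_+=\langle U_\beta\mid\beta>0\rangle$. These data form an \emph{RGD system} if the following hold.
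\begin{enumerate}[label={\rm (R\arabic*)}]
\item For non-proportional $\beta$ and $\gamma$, the commutator $[U_\beta,U_\gamma]$ lies in the group generated by the $U_\delta$ with $\delta\in\RR_{>0}\beta+\RR_{>0}\gamma$.
\item For $1\ne u\in U_\beta$, some $m(u)\in U_{-\beta}uU_{-\beta}$ conjugates each $U_\gamma$ to $U_{s_\beta\gamma}$, and the coset $m(u)T$ does not depend on $u$.
\item $U_{-\beta}\not\le U_+$ for $\beta>0$.
\end{enumerate}
By \cite[\S7.8]{AB}, the group $G$ then has a BN-pair with Weyl group $W$ and standard parabolic subgroups $P_K$ ($K\subseteq S$), where $P_\emptyset=TU_+$. It acts strongly transitively on the associated building $\Delta$, with kernel $Z(G)$. In rank at least two, $\Delta$ is Moufang and the $U_\beta$ map isomorphically onto the root groups of an apartment. In rank one, the chambers and the conjugates of $U_\beta$ form a Moufang set, which we regard as a Moufang building of rank one.

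Fix a type of non-empty simplices in a spherical building. The \emph{shadow} of a non-empty simplex $\sigma$ is the set of simplices of the fixed type that lie in a common chamber with $\sigma$. The shadows, ordered by inclusion, form a \emph{shadow poset}; it has no infinite chains \cite[\S12]{Tits}. The \emph{root shadow poset} of $\Delta$ belongs to the simplices $gP_\Theta$, where $\Theta=\{s\in S\mid s\theta=\theta\}$. Its elements are the sets $gP_KP_\Theta/P_\Theta$ with $g\in G$ and $K\subsetneq S$.

\section{Minimal inner ideals}\label{se:points}

A \emph{point grading} is the $5$-grading of an idempotent for which $\LL_2$ is a point. Then $\LL_{-2}=w\LL_2$ is a point too, so all statements below also hold with the signs reversed.

\begin{assumption}
In this section $\LL$ is simple and non-degenerate, $(e,f)$ is an idempotent defining a point grading, and $h=[e,f]$.
\end{assumption}

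\begin{lemma}\label{le:division}
\begin{enumerate}
\item The subspaces $\LL_{\ge i}$ depend only on $\LL_2$. The grading and $h$ depend only on the pair $(\LL_2,\LL_{-2})$.
\item Each non-zero $s\in\LL_2$ belongs to an idempotent $(s,t)$ with $[s,t]=h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\LL_{\ge-1}=\{x\mid[\LL_2,[\LL_2,x]]=0\}$ and $\LL_{\ge1}=[\LL_2,\LL_{\ge-1}]$, and $\LL_{\ge0}$ is the normalizer of $\LL_2$. As $\LL$ has trivial center, (i) follows. Lemma~\ref{le:sl2} gives an idempotent $(s,t)$ with $t\in\LL_{-2}$. The ends of its grading are $[s,[s,\LL]]=\LL_2$ and $[t,[t,\LL]]=\LL_{-2}$, so (ii) follows from (i).
\end{proof}

In the next proof we use the coordinates of Allison's $J$-ternary algebras \cite{Allison76}.

\begin{proposition}\label{pr:exp}
For each $v\in\LL_1$, the map $\exp(v)$ is an automorphism of $\LL$.
\end{proposition}
\begin{proof}
Put $X=\ad_v$ and $c_n(y,z)=\sum[X^iy,X^jz]/(i!\,j!)$, summed over $i+j=n$ with $i,j\le4$. Then
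\[ [\exp(v)y,\exp(v)z]=\exp(v)[y,z]+c_5(y,z)+c_6(y,z). \]
Moreover, $120c_5(y,z)=X^5[y,z]=0$ and $6c_6=Xc_5$. So we may assume that $\Char k=5$, and we must show that $c=c_5$ vanishes. The part of degree $5$ of the Jacobi identity for the Lie bracket $\exp(-v)[\exp(v)y,\exp(v)z]$ reads
\begin{equation}\label{eq:cocycle}
\sum_{\text{cyclic}}\bigl([x,c(y,z)]+c(x,[y,z])\bigr)=0.
\end{equation}
Since $c$ has degree $5$, it is determined by its values on $\LL_{-2}\times\LL_{-2}$ and $\LL_{-2}\times\LL_{-1}$, and it vanishes if an argument lies in $\LL_{\ge0}$. Hence
\begin{equation}\label{eq:equiv}
[d,c(y,z)]=c([d,y],z)+c(y,[d,z])\qquad(d\in\LL_{\ge0}).
\end{equation}

\emph{Step 1: coordinates.} We may assume that $M=\LL_1\neq0$. The odd part of $\LL$ generates an ideal as a subalgebra, so $[M,M]=\LL_2\ne0$. Write $\bar x=[f,x]$ for $x\in M$. Let $J$ be the space of operators $a=\ad_e\ad_t|_M$ with $t\in\LL_{-2}$. By Lemma~\ref{le:division}(ii), $a$ is invertible if $t\ne0$. So we can write $t=f_a$, $h_a=[e,f_a]$ and $e_a=\frac12[h_a,e]$. The map $a\mapsto e_a$ is a bijection $J\to\LL_2$, and
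\[ [f_a,x]=\overline{ax},\quad[e_a,\bar x]=ax,\quad[[e_a,f_b],x]=abx,\quad[[e_a,f_b],\bar x]=-\overline{bax}. \]
If $d\in\LL_0$ acts by $x\mapsto Dx$ and $\bar x\mapsto\overline{D'x}$, then
\begin{equation}\label{eq:action}
[d,e_a]=e_{Da-aD'},\qquad[d,f_a]=f_{D'a-aD}.
\end{equation}
Taking $d=h_b$ shows that $ab+ba\in J$, and hence $aba\in J$, for $a,b\in J$. By Lemma~\ref{le:division}(ii), $J$ also contains the inverses of its non-zero elements. For $x,y,z\in M$, define $\langle x,y\rangle\in J$ by $[x,y]=e_{\langle x,y\rangle}$, and put $(x,y,z)=[[x,\bar y],z]$. The Jacobi identity gives
\begin{gather}
(x,y,z)-(z,y,x)=\langle x,z\rangle y,\qquad(x,y,z)-(y,x,z)=-\langle x,y\rangle z,\label{eq:triple}\\
[[x,\bar y],e_a]=-e_{\langle x,ay\rangle}.\label{eq:onJ}
\end{gather}
Write $c(f,f_a)=\delta(a)\in M$, $c(f_a,\bar x)=e_{\mu(a,x)}$ and $\lambda(x)=\mu(1,x)$. Applied to $f,f_a,\bar x$, equation \eqref{eq:cocycle} gives $[\delta(a),\bar x]=[e_{\lambda(x)},f_a]-[e_{\mu(a,x)},f]$. We let this element act first on $e$ and then on $z\in M$, and find
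\begin{align}
2\mu(a,x)&=a\lambda(x)+\lambda(x)a+\langle\delta(a),x\rangle,\label{eq:mu}\\
2(\delta(a),x,z)&=[\lambda(x),a]z-\langle\delta(a),x\rangle z.\label{eq:delta}
\end{align}

\emph{Step 2: $\delta=0$.} Applying \eqref{eq:equiv} to $h_a,f,f_b$ gives $a\delta(b)=-2c(f_a,f_b)-\delta(ab+ba)$. In characteristic $5$ this implies
\begin{equation}\label{eq:der}
c(f_a,f_b)=a\delta(b)-b\delta(a),\qquad\delta(a^2)=2a\delta(a).
\end{equation}
Now \eqref{eq:cocycle} for $f_a,f_b,f_{a^2}$ becomes $(a^2b-2aba+ba^2)\delta(a)=0$.

Suppose that $n=\delta(a)\ne0$. The operator in parentheses lies in $J$, so $[a,[a,b]]=0$ for all $b\in J$. Replacing $b$ by $b^2$ shows that $\kappa=[a,b]$ has square zero. The element $d=[h_a,h_b]$ has $D=D'=\kappa$, so $[\kappa,J]\le J$ by \eqref{eq:action}. For $g\in J$, the element $[\kappa,[\kappa,g]]=-2\kappa g\kappa$ of $J$ has square zero and therefore vanishes. Then $[\kappa,g]\kappa=0$, which forces $[\kappa,g]=0$. So $d$ centralizes $\LL_{\pm2}$, and hence also the ideal $[\LL_2,\LL_{-2}]$ of $\LL_0$, which contains $d$. Thus $\ad_d^2=0$, and so $d=0$ and $\kappa=0$.

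We have shown that $a$ commutes with $J$. So $(n,x,z)=-\frac12\langle n,x\rangle z$ by \eqref{eq:delta}, and $(z,x,n)=-\frac12\langle n,x\rangle z-\langle n,z\rangle x$ by the first identity in \eqref{eq:triple}. The second identity now gives
\[ \langle n,x\rangle z-\langle n,z\rangle x=2\langle x,z\rangle n. \]
For $z=n$ we get $3\langle n,x\rangle n=0$, so $\langle n,M\rangle=0$. Then $\langle M,M\rangle=0$, a contradiction.

\emph{Step 3: $\lambda=0$.} By Step 2 and \eqref{eq:mu}--\eqref{eq:der}, $c$ vanishes on $\LL_{-2}\times\LL_{-2}$, each $\lambda(x)$ commutes with $J$, and $\mu(a,x)=a\lambda(x)$. Applying \eqref{eq:equiv} to $x,f,f_a$ and \eqref{eq:cocycle} to $\bar x,\bar y,f$ gives
\[ \lambda(ax)=a\lambda(x),\qquad\lambda(y)x=\lambda(x)y. \]
Suppose that $\lambda\ne0$. Then $\lambda(n)=1$ for some $n\in M$. Hence $J$ is commutative and $y=\lambda(y)n$ for all $y\in M$.

For $b\in J$ put $d_b=[bn,\bar n]+[n,\overline{bn}]$. This element commutes with $e$ by \eqref{eq:onJ}, and hence with $f$. Since $c(f,\bar n)=e$, equation \eqref{eq:equiv} gives $\lambda([d_b,n])=0$. So $d_b$ commutes with $n$, with $\bar n$, and therefore with $d_1$. Put $\partial a=-\langle n,an\rangle$. Applying $h_b$ to $[n,an]$ gives
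\begin{equation}\label{eq:wronski}
\langle bn,an\rangle+\langle n,abn\rangle=-2b\,\partial a,
\end{equation}
so $[d_b,e_a]=e_{2b\partial a}$ by \eqref{eq:onJ}. By \eqref{eq:action} for $d_1$, the map $\partial$ is a derivation of $J$. Now $[d_1,d_b]=0$ gives $(\partial b)(\partial a)=0$ for all $a,b$, so $\partial=0$. By \eqref{eq:wronski} we again get $\langle M,M\rangle=0$, a contradiction. Hence $\lambda=0$ and $c=0$.
\end{proof}

It follows that $E_\pm=\exp(\LL_{\pm1}\oplus\LL_{\pm2})$ are groups of automorphisms, with
\begin{equation}\label{eq:bch}
\exp(y)\exp(z)=\exp\bigl(y+z+\tfrac12[y,z]\bigr).
\end{equation}
The next lemma and Corollary~\ref{co:conj}(i) adapt the reduction argument of \cite[\S3]{DMM}.

\begin{lemma}\label{le:cell}
Let $z$ be a Jordan element with non-zero $2$-component. Then $[z,[z,\LL_{-2}]]=u\LL_2$ for some $u\in E_-$. In particular, each point not contained in $\LL_{\le1}$ has this form.
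\end{lemma}
\begin{proof}
By Lemmas~\ref{le:jordan} and~\ref{le:division}(ii), $I=[z,[z,\LL_{-2}]]$ is an inner ideal that projects bijectively onto $\LL_2$. This property is preserved by $E_-$. Let $x\in I$ have $2$-component $e$. After applying an element of $\exp(\LL_{-1})$ and then one of $\exp(\LL_{-2})$, we may assume that $x=e+x_0+x_{-1}+x_{-2}$ with $x_i\in\LL_i$ and $[x_0,f]=0$. Then $I$ contains
\[ [x,[x,f]]+2x=2x_0+3x_{-1}+4x_{-2}. \]
This element has zero $2$-component and therefore vanishes. So $x=e$ and $I=\LL_2$.
\end{proof}

\begin{corollary}\label{co:conj}
\begin{enumerate}
\item The points span $\LL$, and $\langle E_+,E_-\rangle$ permutes them transitively.
\item If $(e',f')$ is an $\mathfrak{sl}_2$-pair and $e'$ lies in a point, then $(e',f')$ is an idempotent.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The span of the orbit of a point is invariant under $\exp(\tau x)$ for $\tau\in k$ and $x\in\LL_i$, $i\ne0$. Since $|k|\ge5$, it is invariant under $\ad_x$. These $x$ generate $\LL$, so the span is $\LL$. Now apply Lemma~\ref{le:cell}.

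(ii) By (i) and Lemma~\ref{le:division}(ii), we may assume that $e'=e$. Then $[e,f']-h$ lies in $\ker\ad_e\cap[e,\LL]=\LL_{\ge1}$. Since $E_+$ fixes $e$ and $E_+h=h+\LL_{\ge1}$, we may assume that $[e,f']=h$. Then $f'-f\in\ker\ad_e\cap\LL_{-2}=0$.
\end{proof}

Benkart proved the following under the descending chain condition \cite[Lemma~1.13]{Benkart}. We need it in order to verify that condition.

\begin{proposition}\label{pr:abelian}
Every proper inner ideal $I$ of $\LL$ is abelian.
\end{proposition}
\begin{proof}
Suppose that $[I,I]\ne0$. The normalizer $N_0$ of $I$ is a proper subalgebra. Put $N_{-1}=\LL$ and $N_{j+1}=\{x\in N_j\mid[x,\LL]\le N_j\}$ for $j\ge0$. Then $[N_i,N_j]\le N_{i+j}$, and the ideal $\bigcap N_j$ is zero. Since $[I,\LL]\le N_0$, we have $[[I,I],\LL]\le I\cap[I,\LL]\le N_1$, so $[I,I]\le N_2$. If $0\ne x\in N_j$, then $0\ne[x,[x,\LL]]\le N_{2j-1}$. Hence all $N_j$ are non-zero.

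An element of $\LL_i$ that centralizes $\LL_{\ge1}$ generates an ideal inside $\LL_{\le i}$, so the centralizer of $\LL_{\ge1}$ is $\LL_2$. Thus at most four brackets with elements of $\LL_{\ge1}$ take a non-zero element of $N_j$ to a non-zero $s\in\LL_2\cap N_{j-4}$. Then $\LL_2=[s,[s,\LL]]\le N_{j-5}$ for all $j\geq 5$, a contradiction.
\end{proof}

\section{Reduction to root gradings}\label{se:roots}

\begin{definition}
Let $\LL$ be graded. A point $I$ is \emph{visible} if some linear form on $\EE$ induces a point grading with $\LL_2=I$. The grading is \emph{saturated} if every non-zero homogeneous abelian inner ideal contains a visible point.
\end{definition}

Let $\LL$ be non-degenerate. A visible point is a minimal face space, so it is $\LL^\alpha$ for a vertex $\alpha$, and then $\LL_{-2}=\LL^{-\alpha}$. If $\lambda$ is the linear form, then the automorphism $w$ of Lemma~\ref{le:sl2} maps $\LL^\gamma$ onto $\LL^{\gamma-\lambda(\gamma)\alpha}$. This reflection permutes $\Phi$, so it is orthogonal and $\lambda=\alpha^\vee$. In particular, $\alpha^\vee$ takes values in $\{-1,0,1\}$ on $\Phi\setminus\{\pm\alpha\}$, and
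\begin{equation}\label{eq:one}
\LL^\gamma=[\LL^\alpha,\LL^{\gamma-\alpha}]\quad\text{if }\alpha^\vee(\gamma)=1.
\end{equation}
We write $h_\alpha$, $w_\alpha$ and $E_\pm(\alpha)$ for the objects attached to this point grading. Visible points and face spaces remain so in every refinement.

\begin{theorem}\label{th:saturate}
Let $\LL$ be simple and non-degenerate, with descending chain condition on abelian inner ideals. Then every grading has a saturated refinement. A grading that has no refinement with larger $\dim\EE$ is saturated.
\end{theorem}
\begin{proof}
For a vertex $\alpha$, the space $\LL^\alpha$ contains a point, and $\LL^{-\alpha}$ consists of Jordan elements. So $\LL$ has a point grading by Lemma~\ref{le:sl2}, and Section~\ref{se:points} applies.

Let $B$ be minimal among the non-zero homogeneous abelian inner ideals. For each non-zero homogeneous $e\in B$ we have $B=[e,[e,\LL]]$. By Lemma~\ref{le:jordan}, $N=\ker\ad_e^2$ does not depend on $e$. If $e$ has weight $\beta$, then $\ad_e^2\colon\LL/N\to B$ is a bijection of degree $2\beta$ between spaces with finitely many weights. So $\beta$ does not depend on $e$. Hence $B\le\LL^\beta$, and $B$ is a point. By Lemma~\ref{le:sl2} and Corollary~\ref{co:conj}(ii), there is an idempotent $(e,f)\in B\times\LL^{-\beta}$. Its $5$-grading is compatible with the given grading, and $B$ is visible in their common refinement. This proves the second claim.

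Suppose that no refinement is saturated. Then there are successive refinements $\Gamma_1,\Gamma_2,\dots$ of strictly increasing dimension such that each vertex space of $\Gamma_n$ contains a point visible in $\Gamma_{n+1}$. Every chain of faces extends to a chain of $\dim\EE$ faces, so we obtain an infinite chain of face spaces. By the descending chain condition, it contains a sequence $B_1\lneq B_2\lneq\cdots$. Let $B$ be its union, an abelian inner ideal. Each $B_{i+1}$ contains a point $I_i\not\le B_i$ that is visible in $\Gamma_n$ for large $n$.

Any finitely many $I_i$ are spaces $\LL^{\alpha_i}$ in a common $\Gamma_n$, and the integers $a_{ij}=\alpha_i^\vee(\alpha_j)$ do not depend on $n$. For $i\ne j$ we have $[I_i,I_j]=0$, so $a_{ij}=a_{ji}\in\{0,1\}$. By Ramsey's theorem we may assume that all these integers have the same value $a$.

Let $X$ be a finite non-empty set of indices and $\lambda=\sum_{i\in X}\alpha_i^\vee$. Then $\lambda(\alpha_i)=2+a(|X|-1)$ for $i\in X$, while $\lambda(\alpha_j)=a|X|$ is smaller for $j\notin X$. The former value is the maximum of $\lambda$ on $\Phi$. For $a=1$ this is clear. For $a=0$, a weight $\gamma$ with $\lambda(\gamma)\geq3$ would satisfy $\alpha_i^\vee(\gamma)=1$ for three indices $i$, and \eqref{eq:one} would give $\LL^\gamma\le[B,[B,[B,\LL]]]=0$. So some face space contains all $I_i$ with $i\in X$ and no other $I_j$. Therefore the inner ideals generated by $\{I_i\mid i\ge m\}$ form a strictly descending chain inside $B$, a contradiction.
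\end{proof}

In the next two results $\LL$ is simple and non-degenerate, with a saturated grading. Every vertex space is then a visible point. For $\beta\in\Phi$ put
\[ \uu^\beta=\LL^{\RR_{>0}\beta},\qquad U_\beta=\exp(\uu^\beta). \]
There is a vertex $\alpha$ with $\alpha^\vee(\beta)<0$, and $U_\beta$ is a subgroup of $E_-(\alpha)$.

\begin{lemma}\label{le:weights}
\begin{enumerate}
\item Let $\alpha$ be a vertex, $0\ne e\in\LL^\alpha$ and $u=\exp(z)\in E_-(\alpha)$. Let $C\subseteq\EE$ be closed under addition. If $ue-e\in\LL^{\alpha+C}$, then $z\in\LL^C$. If $z\in\LL^C$, then $u$ lies in the group generated by the $U_\beta$ with $\beta\in C$.
\item Let $I$ be a point and let $\ell$ be as in Section~\ref{ss:gradings}. Then $\lt(I)=\LL^\alpha$ for a vertex $\alpha$, and $I=\exp(z)\LL^\alpha$, where $\exp(z)\in E_-(\alpha)$ and $\ell<0$ on the weights of $z$.
\end{enumerate}
\end{lemma}
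\begin{proof}
(i) Write $z=y+t$ with $y\in\LL_{-1}$ and $t\in\LL_{-2}$. The components of $ue$ of degrees $1$ and $0$ are $[y,e]$ and $[t,e]+\frac12[y,[y,e]]$. As $\ad_e$ is injective on $\LL_{\le-1}$, we get first $y\in\LL^C$ and then $t\in\LL^C$. The last claim follows from \eqref{eq:bch}.

(ii) The space $\lt(I)$ contains some vertex space $\LL^\alpha$, so some $x\in I$ has leading term $e\in\LL^\alpha$. By Lemma~\ref{le:cell}, $I=u\LL^\alpha$ and $x=ue$ with $u\in E_-(\alpha)$. Apply (i) to $C=\{\gamma\mid\ell(\gamma)<0\}$.
\end{proof}

The following notion is a variant of Yoshii's division graded Lie algebras \cite{Yoshii}.

\begin{definition}\label{de:division}
A grading is a \emph{division root grading} if $\Phi$ is an irreducible root system and if for all $\beta\in\Phi$ and $0\ne x\in\LL^\beta$ there is a $y\in\LL^{-\beta}$ such that $[x,y]$ acts on each $\LL^\gamma$, $\gamma\in\Phi\cup\{0\}$, as the scalar $\beta^\vee(\gamma)$.
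\end{definition}

\begin{proposition}\label{pr:weyl}
Let $\beta\in\Phi$ and $1\ne u\in U_\beta$. Then some $m\in U_{-\beta}uU_{-\beta}$ maps each $\LL^\gamma$ onto $\LL^{s_\beta\gamma}$. Moreover, the grading is a division root grading.
\end{proposition}
\begin{proof}
Choose a vertex $\alpha$ with $\alpha^\vee(\beta)<0$, a non-zero $e\in\LL^\alpha$, and $\ell$ with $\ell(\beta)>0$. We have $ue\ne e$. By Lemma~\ref{le:weights}(ii), the leading term $e'$ of $ue$ lies in $\LL^{\alpha'}$ for a vertex $\alpha'\in\alpha+\RR_{>0}\beta$, and $u\LL^\alpha=v\LL^{\alpha'}$ with $v\in E_-(\alpha')$. Then $ve'=ue$, so $1\neq v\in U_{-\beta}$ by Lemma~\ref{le:weights}(i). In particular, $\alpha'^\vee(\beta)>0$.

The automorphism $g=v^{-1}u$ maps $\LL^\alpha$ onto $\LL^{\alpha'}$ and preserves each $\LL^{\gamma+\RR\beta}$. The point $I=g^{-1}\LL^{-\alpha'}$ lies in $\LL^{-\alpha+\RR\beta}$ and satisfies $[\LL^\alpha,[\LL^\alpha,I]]\ne0$. By Lemmas~\ref{le:cell} and~\ref{le:weights}(i), $I=v'\LL^{-\alpha}$ with $v'\in U_{-\beta}\le E_+(\alpha)$. So $m=v^{-1}uv'$ maps $\LL^{\pm\alpha}$ onto $\LL^{\pm\alpha'}$. By Lemma~\ref{le:division}(i), it maps the point grading of $\alpha$ onto that of $\alpha'$. Hence $m\LL^\gamma=\LL^{s\gamma}$, where $s\gamma$ is the element of $\gamma+\RR\beta$ with $\alpha'^\vee(s\gamma)=\alpha^\vee(\gamma)$. The linear map $s\ne1$ permutes $\Phi$, so it is orthogonal, and the image of $s-1$ is $\RR\beta$. Thus $s=s_\beta$.

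If $\beta$ is a vertex, then $\beta^\vee$ is integral on $\Phi$, and Lemma~\ref{le:division}(ii) provides the element $y$ of Definition~\ref{de:division}. Otherwise $\alpha^\vee(\beta)=-1$, and $\alpha'^\vee=\alpha^\vee\circ s_\beta=\alpha^\vee+\beta^\vee$. So $\beta^\vee$ is again integral on $\Phi$, and $\zeta=h_{\alpha'}-h_\alpha$ acts on $\LL^\gamma$ as $\beta^\vee(\gamma)$. Take $u=\exp(x)$ with $0\ne x\in\LL^\beta$, and write $v'\zeta=\zeta+y_1+y_2$ with $y_i\in\LL^{-i\beta}$. From $m\zeta=-\zeta$ we get $uv'\zeta=-v\zeta$. In weight $0$ this says that
\[ \zeta+[x,y_1]+\tfrac12[x,[x,y_2]]=-\zeta, \]
so $\zeta\in[x,\LL^{-\beta}]$. Finally, the root spaces of an irreducible component of the root system $\Phi$ generate an ideal as a subalgebra, so $\Phi$ is irreducible.
\end{proof}

For the converse, let $x$ and $y$ be as in Definition~\ref{de:division}, and let $r\in\{2,3,4\}$ be the maximum of $\beta^\vee$ on $\Phi$. If $\beta^\vee(\gamma)=r$, then $\ad_x^r\ad_y^r$ acts on $\LL^\gamma$ as $(r!)^2$. Hence
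\begin{equation}\label{eq:top}
\LL^\gamma\le\ad_x^r(\LL)\quad\text{whenever }\beta^\vee(\gamma)=r.
\end{equation}

\begin{proposition}\label{pr:criterion}
Let $\LL$ have trivial center and a division root grading, and suppose that $\LL$ is generated by $\LL^\Phi$. Then $\LL$ is simple and non-degenerate, and the grading is saturated.
\end{proposition}
\begin{proof}
The vertices are the roots of maximal length. By \eqref{eq:top}, each vertex space is a visible point, and $[x,[x,\LL]]$ contains a vertex space whenever $0\ne x\in\LL^\beta$, $\beta\in\Phi$.

Let $0\ne d\in\LL^0$. We claim that $\ad_d^2$ is non-zero on $\LL^\Phi$. Suppose not. Choose $\beta\in\Phi$ and $a\in\LL^\beta$ with $x=[d,a]\ne0$, and let $y$ belong to $x$ as above. Then $[x,[d,y]]=[d,[x,y]]=0$. So $\ad_x^2\ad_y^2[d,y]=12[d,y]$, and $[d,y]=0$ because $\LL^{-3\beta}=0$. Now
\[ 0=\ad_d^2[a,[a,y]]=2[x,[x,y]]=-4x, \]
a contradiction.

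Therefore every non-zero homogeneous inner ideal contains a vertex space, and the grading is saturated. If $\ad_z^2=0$ with $z\neq0$, then the same holds for the leading term of $z$, which we have excluded. Finally, let $I$ be a non-zero ideal. Then $\lt(I)$ contains a root space, and with $\LL^\beta$ it contains all $\LL^\gamma$ with $\beta^\vee(\gamma)\ne0$. As $\Phi$ is irreducible, $\lt(I)=\LL$, and so $I=\LL$.
\end{proof}

\section{Inner ideals and shadows}\label{se:shadows}

\begin{assumption}
In this section $\LL$ is a simple Lie algebra with a division root grading, and $G=\langle U_\beta\mid\beta\in\Phi\rangle$. Let $T$ be the subgroup of $G$ that stabilizes every $\LL^\gamma$. We fix a positive system in $\Phi$.
\end{assumption}

By Proposition~\ref{pr:criterion}, $\LL$ is non-degenerate and the grading is saturated. No chain condition is assumed.

\begin{proposition}\label{pr:rgd}
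The data $(G,(U_\beta),T)$ form an RGD system, and $Z(G)=1$.
\end{proposition}
\begin{proof}
Let $\beta,\gamma$ be non-proportional roots. Take a vertex not orthogonal to $\beta$ and move it by the dihedral group $\langle s_\beta,s_\gamma\rangle$. After possibly interchanging $\beta$ and $\gamma$, this gives a vertex $\alpha$ with $\alpha^\vee(\beta)\le0$ and $\alpha^\vee(\gamma)<0$. For $u\in U_\beta$ and $z\in\uu^\gamma$, formula \eqref{eq:bch} in $E_-(\alpha)$ gives
\[ u\exp(z)u^{-1}\exp(-z)=\exp\bigl(uz-z-\tfrac12[uz-z,z]\bigr). \]
The argument on the right has all its weights in $\RR_{>0}\beta+\RR_{>0}\gamma$. So (R1) follows from Lemma~\ref{le:weights}(i). Proposition~\ref{pr:weyl} gives (R2). An element of $U_+$ adds only terms of higher weight to a homogeneous element, and an element of $U_{-\beta}$ with $\beta>0$ adds only terms of lower weight; this gives (R3). A central element of $G$ fixes $\LL^\Phi$ pointwise and is therefore trivial.
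\end{proof}

We denote the resulting Moufang building by $\Delta(\LL)$. For an abelian inner ideal $B$, let $\Sigma(B)$ be the set of vertices $\alpha$ with $\LL^\alpha\le B$.

\begin{lemma}\label{le:face}
Let $B$ be an abelian inner ideal with $\Sigma=\Sigma(B)\ne\emptyset$. Then $\Sigma$ is the vertex set of a face $F$, and $\LL^F\le B$. If $B$ is homogeneous, then $B=\LL^F$.
\end{lemma}
\begin{proof}
For distinct $\alpha,\alpha'\in\Sigma$ we have $\alpha^\vee(\alpha')=\alpha'^\vee(\alpha)\in\{0,1\}$, since $B$ is abelian. Call them adjacent if this value is $1$. In that case $\alpha-\alpha'=s_{\alpha'}\alpha$ is a vertex, and $\LL^{\pm(\alpha-\alpha')}\le[B,\LL]$ by \eqref{eq:one}. So $w_{\alpha-\alpha'}$ stabilizes $B$, and $s_{\alpha-\alpha'}$ is an automorphism of the graph $\Sigma$ that interchanges $\alpha$ and $\alpha'$. Thus adjacent vertices have the same valency. Let $n_\alpha$ be the valency of $\alpha$, and put
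\[ c_\alpha=\frac1{2+n_\alpha},\qquad\lambda=\sum_{\alpha\in\Sigma}c_\alpha\alpha^\vee. \]
Then $\lambda=1$ on $\Sigma$.

Let $\gamma\in\Phi\setminus\Sigma$ satisfy $\lambda(\gamma)\ge1$, and let $X=\{\alpha\in\Sigma\mid\alpha^\vee(\gamma)=1\}$. Then $\sum_{\alpha\in X}c_\alpha\ge1$. If the elements of $X$ were pairwise adjacent, we would get $\lambda(\alpha)\ge c_\alpha+1$ for $\alpha\in X$. So $X$ contains two orthogonal vertices, and \eqref{eq:one} gives $\LL^\gamma\le[B,[B,\LL]]\le B$. In particular, $\gamma$ is not a vertex. It follows that $\lambda$ has maximum $1$ on $\Pi$, that the corresponding face $F$ has vertex set $\Sigma$, and that $\LL^F\le B$.

Now let $0\ne x\in B\cap\LL^\beta$; we show that $\beta\in F$. If $\beta=0$, then the homogeneous inner ideal $[x,[x,\LL]]$ contains a vertex space $\LL^\alpha$, so $\ad_x^2\LL^\alpha=\LL^\alpha$. This contradicts $\ad_x^3=0$. So $\beta\in\Phi$, and $r=2$ in \eqref{eq:top}. Then $\beta$ lies in the face where $\beta^\vee=2$, and all vertices of this face lie in $\Sigma$ by \eqref{eq:top}. Hence $\beta\in F$.
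\end{proof}

\begin{proposition}\label{pr:faces}
Every finite chain of proper non-trivial inner ideals is $G$-conjugate to a chain of face spaces.
\end{proposition}
\begin{proof}
We treat the members of the chain from the largest to the smallest. Let $B$ be the next member, which is abelian by Proposition~\ref{pr:abelian}. Let $\LL^{F'}$ be the previous one, with $F'=\Pi$ at the start. Let $\EE'$ be the span of $F'-F'$ and $G'=\langle U_\beta\mid\beta\in\Phi\cap\EE'\rangle$. The group $G'$ stabilizes all face spaces containing $\LL^{F'}$. Replace $B$ by a $G'$-conjugate for which $\Sigma=\Sigma(B)$ is as large as possible.

We claim that $z^\gamma=0$ for all $z\in B$ and all vertices $\gamma\notin\Sigma$. Suppose not, and let $C=\EE'\cap\bigcap_{\alpha\in\Sigma}\ker\alpha^\vee$. For $\alpha\in\Sigma$ the element $h_\alpha\in[B,\LL]$ normalizes $B$, so we may assume that $z\in\LL^{\gamma+C}$. By Lemmas~\ref{le:cell} and~\ref{le:weights}(i),
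\[ B\ge[z,[z,\LL^{-\gamma}]]=u\LL^\gamma\quad\text{with }u=\exp(y)\in G',\ y\in\LL^C. \]
For $\alpha\in\Sigma$, the automorphism $u$ preserves $\LL^{\alpha+C}=\LL^\alpha$. So $\Sigma(u^{-1}B)\supseteq\Sigma\cup\{\gamma\}$, a contradiction.

The claim shows that $\Sigma(\lt(B))=\Sigma$, and this set is non-empty because the grading is saturated. By Lemma~\ref{le:face}, $\lt(B)=\LL^F\le B$ for the face $F$ with vertex set $\Sigma$. Hence $B=\LL^F$.
\end{proof}

\begin{theorem}\label{th:shadows}
Let $\LL$ be a simple Lie algebra with a division root grading. The map that sends an inner ideal to the set of points it contains is an isomorphism from the poset of proper non-trivial inner ideals onto the root shadow poset of $\Delta(\LL)$. The number of elements in each maximal chain is the rank of $\Delta(\LL)$. The poset, the group $G$ and the building $\Delta(\LL)$ depend only on the Lie ring $\LL$.
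\end{theorem}
\begin{proof}
For $K\subsetneq S$, choose a dominant linear form with stabilizer $W_K=\langle K\rangle$, and let $F_K$ be the face where it is maximal. The vertex set of $F_K$ is $W_K\theta$, and every face is $W$-conjugate to some $F_K$. The space $\LL^{F_K}$ is stabilized by $P_\emptyset$ and by representatives of $W_K$, hence by $P_K$. In particular, the stabilizer of $\LL^\theta$ is a standard parabolic subgroup, necessarily $P_\Theta$. By Corollary~\ref{co:conj}(i), the set of points is therefore $G/P_\Theta$.

Let $I\le\LL^{F_K}$ be a point. Apply Lemma~\ref{le:weights} with $\ell$ negative on the positive roots. We get $I=u\LL^\alpha$ with $u\in U_+$ and $\LL^\alpha=\lt(I)\le\LL^{F_K}$, so $\alpha\in W_K\theta$. Hence the points in $\LL^{F_K}$ form the shadow $P_KP_\Theta/P_\Theta$. By Proposition~\ref{pr:faces}, our map is a surjection onto the root shadow poset. It is an order isomorphism, since by Lemma~\ref{le:face} a face space is the smallest inner ideal containing its points. Proposition~\ref{pr:faces} also gives the length of the maximal chains.

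By Lemma~\ref{le:division}(i) and Corollary~\ref{co:conj}(i), $G$ is generated by the groups $E_+$ of all point gradings. So it does not depend on the root grading. Let $F_1\subset\dots\subset F_n$ be a maximal chain of faces, defined by linear forms $\lambda_i$. For small $\varepsilon>0$, the forms $\lambda_n+\varepsilon\lambda_{n-1}+\dots+\varepsilon^{n-i}\lambda_i$ define the same faces and lie in one closed Weyl chamber. So the stabilizer of the chain $(\LL^{F_i})$ is parabolic. It is a minimal parabolic subgroup, because only $1\in W$ fixes all $F_i$. Thus the minimal parabolic subgroups are the stabilizers of the maximal chains of inner ideals, and $\Delta(\LL)$ does not depend on the root grading either. Finally, replacing $k$ by its prime field changes neither $G$ nor the face spaces.
\end{proof}

\section{Structurable algebras with descending chain condition}\label{se:struct}

To apply these results to $K(\A)$, we must show that it is non-degenerate. The next lemma is in the spirit of the finiteness theorem for the radical of a Jordan algebra with descending chain condition on inner ideals \cite{Zelmanov}. We use the theorem that the McCrimmon radical of a Jordan pair, the smallest ideal with non-degenerate quotient, is locally nilpotent \cite{ACZ}.

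\begin{lemma}\label{le:rank}
Let $\LL$ satisfy the descending chain condition on abelian inner ideals. If $\ad_s^2=0$, then $\ad_s$ has finite rank.
\end{lemma}
\begin{proof}
Write $S,Y,Z$ for $\ad_s,\ad_y,\ad_z$. From $S^2=0$ we get $SYS=0$, so $[y,[z,s]]\in\ker S$ for all $y,z$. It follows that
\[ \{y,z,w\}=[y,[z,[w,s]]] \]
induces a symmetric trilinear product on $M=\LL/\ker S$. The subalgebra $\ker S$ acts on $M$ by derivations of this product, and $-[y,[z,s]]$ acts as $D_{y,z}=\{y,z,\cdot\}$. Moreover, $[Sy,Sz]=0$ and
\[ [Sy,[Sz,w]]=-SYZSw=S\{y,z,w\}. \]
So $M$ satisfies the descending chain condition on subspaces $N$ with $\{N,N,M\}\le N$. These include the \emph{ideals}, that is, the subspaces invariant under all $D_{y,z}$.

Since the $D_{y,z}$ are derivations, $(M,M)$ is a Jordan pair for the products $\{\cdot,\cdot,\cdot\}$ and $-\{\cdot,\cdot,\cdot\}$. Let $c=\{y,y,y\}$. From $[D_{y,y},D_{y,y}]=0$ we get $D_{c,y}=0$, hence $D_{y,y}c=0$, and then $D_{c,c}=[D_{y,y},D_{c,y}]=0$. These elements $c$ span $\{M,M,M\}$, so the pair equals its McCrimmon radical and is locally nilpotent. Consequently every minimal ideal $N$ of a quotient of $M$ is one-dimensional. Indeed, if $D_{y,z}n\neq0$ for some $n\in N$, then $n=Qn$ for a polynomial $Q$ without constant term in the operators $D_{\cdot,\cdot}$, whereas $Q^jn=0$ for large $j$.

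Let $R$ be the sum of all finite-dimensional ideals $N$ of $M$. Each of the ideals $\{y\mid\{y,N,N\}=0\}$ has finite codimension. By the chain condition there is a smallest one, $M_0$, and $\{M_0,R,R\}=0$. Each of the ideals $\{y\in R\mid\{y,N,M\}=0\}$ is the kernel of a map $R\to\Hom(N\otimes M/M_0,N)$, and so has finite codimension in $R$. Again there is a smallest one, $R_0$, and $\{R_0,R_0,M\}=0$. The chain condition then applies to all subspaces of $R_0$. So $R_0$ and $R$ are finite-dimensional. If $R\ne M$, a minimal ideal of $M/R$ gives a finite-dimensional ideal larger than $R$. Hence $M=R$.
\end{proof}

\begin{theorem}\label{th:struct}
For a simple structurable algebra $\A$, the following are equivalent.
\begin{enumerate}[label={\rm (\alph*)}]
\item The poset $\GG$ satisfies the descending chain condition.
\item The abelian inner ideals of $K(\A)$ satisfy the descending chain condition.
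\item $K(\A)$ has a division root grading.
\item $\GG$ is a shadow poset of a spherical building.
\end{enumerate}
In this case $\GG$ is the root shadow poset of the Moufang building $\Delta(\A)=\Delta(K(\A))$, with root groups $U_\beta=\exp(\uu^\beta)$.
\end{theorem}
\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. By Lemma~\ref{le:simple}, $K(\A)$ is simple, so Theorem~\ref{th:shadows} gives (c)$\Rightarrow$(d) and the last claim.

Assume (b), and suppose that $K(\A)$ is degenerate. The elements $x$ for which $\ad_x$ has finite rank form an ideal, which is non-zero by Lemma~\ref{le:rank}. So it contains $\id$, and $\A$ is finite-dimensional. But $\A$ is central simple over its center, and the TKK Lie algebra of a finite-dimensional central simple structurable algebra is non-degenerate; see \cite{Stavrova} and \cite[\S2.2]{DMM}. This contradiction shows that $K(\A)$ is non-degenerate. By Theorem~\ref{th:saturate} and Proposition~\ref{pr:weyl}, its $5$-grading refines to a division root grading.
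\end{proof}

\begin{corollary}\label{co:lowrank}
Let $\A$ be a simple structurable algebra.
\begin{enumerate}
\item $\A$ is a division algebra if and only if no element of $\GG$ contains another. In this case $\GG$ is a Moufang set, whose root groups are the conjugates of $\exp(\A_+\oplus\Sk_+)$.
\item If the longest chains in $\GG$ have two elements, then $\GG$ is the dual double of a Moufang triangle (type $A_2$), a Moufang quadrangle (type $B_2$ or $BC_2$) or a Moufang hexagon (type $G_2$).
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $\A$ be a division algebra. For $0\neq a\in\A$ we have $[a_+,\hat a_-]=[\hat a_+,a_-]=\id$. For $0\neq s\in\Sk$ we have $\hat s\in\Sk$, and left multiplications by $s$ and $-\hat s$ are mutually inverse \cite[\S6 and Proposition~11.1]{AH}. So the $5$-grading is a division root grading of type $A_1$ or $BC_1$, and Theorem~\ref{th:shadows} applies.

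Conversely, suppose that no element of $\GG$ contains another. Then $K(\A)$ is non-degenerate, as in the proof of Theorem~\ref{th:struct}, and it has no grading with $\dim\EE\ge2$. By Theorem~\ref{th:saturate} and Proposition~\ref{pr:weyl}, its $5$-grading is a division root grading. So for each $a\ne0$ there is a $b$ with $V_{a,b}=2\id$.

(ii) Here $\Delta(\A)$ is a Moufang polygon. In type $A_2$ we have $\Theta=\emptyset$, so the points of $\GG$ are the flags of the triangle, and the other elements of $\GG$ correspond to its points and lines. In the remaining types $|\Theta|=1$, and $\GG$ is the polygon itself.
\end{proof}

\section{Moufang buildings of rank at least two}\label{se:converse}

We first show that the building determines the Lie ring.

\begin{theorem}\label{th:unique}
Let $\LL$ and $\LL'$ be simple Lie algebras with division root gradings of rank at least two, possibly over different fields. If $\Delta(\LL)\cong\Delta(\LL')$, then $\LL\cong\LL'$ as Lie rings.
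\end{theorem}
\begin{proof}
We may assume that the isomorphism matches the standard apartments and chambers. It induces an isomorphism $\iota\colon G\to G'$, and we can identify $\EE$ with $\EE'$ by a similarity so that $\iota(U_\beta)=U'_\beta$ for each root ray.

Let $\beta>0$ and $z\in\uu^\beta$. Then $\exp(z)$ centralizes $U_+$ if and only if $z$ centralizes all positive root spaces. By simplicity, this means that $z\in\LL^\theta$. The same holds for every positive system. So after rescaling, the two root systems have the same vertices, and $\iota$ matches the groups $\exp(\LL^\theta)$ and $E_-(\theta)$ with their counterparts in $G'$.

Let $\mathcal E\subseteq\LL$ and $\mathcal E'\subseteq\LL'$ be the unions of all points. By Corollary~\ref{co:conj}(i), the rule $\iota(\exp(z))=\exp(\varphi(z))$ defines a bijection $\varphi\colon\mathcal E\to\mathcal E'$. It is additive on each point and satisfies $\varphi(gz)=\iota(g)\varphi(z)$. By Lemma~\ref{le:cell}, an element of $\mathcal E$ has $\theta$-component $e\ne0$ if and only if it lies in $E_-(\theta)e$, and likewise in $\LL'$. Hence $\varphi(z)^\theta=\varphi(z^\theta)$ for all $z\in\mathcal E$.

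Let $\Gamma\le\LL\times\LL'$ be the additive group generated by the graph of $\varphi$. It is invariant under $G$, acting on $\LL'$ through $\iota$. Since $\ad_z=\exp(z/2)-\exp(-z/2)$ for a Jordan element $z$, it is a subring. It projects onto both factors, because the points span. So its intersections with the two factors are ideals of these Lie rings, which are simple. Every $(z,z')\in\Gamma$ satisfies $z'^\theta=\varphi(z^\theta)$, so both intersections are proper and hence zero. Thus $\Gamma$ is the graph of an isomorphism.
\end{proof}

Now let $\Delta$ be an irreducible spherical Moufang building of rank $n\ge2$ whose root groups have no elements of order $2$ or $3$. By the classification \cite{Tits}, \cite[Chapters 17, 40, 41]{TW}, it is the building of one of the following, in characteristic not $2$ or $3$:
\begin{enumerate}[label={\rm (\alph*)}]
\item an adjoint absolutely simple algebraic group $\mathbf G$ over a field;
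\item a projective space of dimension $n$ over a skew field $D$;
\item a thick polar space defined by a non-degenerate hermitian form $H$ of Witt index $n$ on a left vector space $V$ over a skew field $D$ with involution (possibly trivial).
\end{enumerate}
Alternating forms and hyperbolic quadratic forms fall under (a).

\begin{theorem}\label{th:exist}
There is a simple structurable algebra $\A$ satisfying the conditions of Theorem~\ref{th:struct} with $\Delta(\A)\cong\Delta$.
\end{theorem}
\begin{proof}
In case (a), let $\LL=[\Lie\mathbf G,\Lie\mathbf G]$. This Lie algebra is central simple, with $\Aut(\LL)^\circ=\mathbf G$ \cite[\S4.1]{BDS}. By \cite[Theorem~1.1]{Stavrova}, it is $K(\A)$ for a central simple structurable algebra $\A$, so it is non-degenerate. Grade $\LL$ by a maximal split torus $\mathbf S$. A refinement of larger dimension would give a larger split torus in $\mathbf G$, so this grading is saturated. The exponentials of the elements of $\uu^\beta$ remain automorphisms over the algebraic closure \cite{Stavrova}. They form a smooth connected unipotent subgroup with Lie algebra $\uu^\beta$, normalized by the centralizer of $\mathbf S$. This is the relative root subgroup \cite[21.9]{Borel}, so $\Delta(\LL)=\Delta$.

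In the other two cases, we work over the prime field. In case (b), grade $\mathfrak g=\mathfrak{gl}_{n+1}(D)$ by $A_n$ as usual. For a root element $x=dE_{ij}$, the element $y=d^{-1}E_{ji}$ is as in Definition~\ref{de:division}.

In case (c), write $V=V_0\perp\bigoplus_{i=1}^n(Dv_i\oplus Dv_{-i})$, with $V_0$ anisotropic and with mutually orthogonal hyperbolic pairs $(v_i,v_{-i})$. Let $\mathfrak g$ be the Lie algebra spanned by the skew operators
\[ u\wedge v\colon w\mapsto H(w,v)u-H(w,u)v. \]
Give $V_0$ weight $0$ and $v_i$ weight $\varepsilon_i$, where $\varepsilon_{-i}=-\varepsilon_i$. This grades $\mathfrak g$ by $B_n$, $C_n$ or $BC_n$. A non-zero $x$ of weight $\varepsilon_i+\varepsilon_j\neq0$ maps $Dv_{-i}+Dv_{-j}$ bijectively onto $Dv_i+Dv_j$ and kills the other summands; we take for $y$ its inverse, extended by zero. For $x=v_i\wedge u$ with $0\ne u\in V_0$, we take $y=(2H(u,u)^{-1}u)\wedge v_{-i}$. Each time $[x,y]$ acts on the weight spaces of $V$ through the coroot, as required.

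In both cases the subalgebra $\mathfrak g'$ generated by the root spaces is perfect, and its center has weight $0$. So $\LL=\mathfrak g'/Z(\mathfrak g')$ satisfies the hypotheses of Proposition~\ref{pr:criterion}. The root groups of $\Delta$ consist of the operators $1+z+z^2/2$ with $z\in\uu^\beta$, and conjugation by such an operator induces $\exp(z)$ on $\LL$. Hence the group they generate maps onto $G$ with central kernel, matching root groups. Thus $\Delta(\LL)\cong\Delta$.

It remains to find $\A$. In case (c), put $R=D$. In case (b), put $R=D\oplus D^{\mathrm{op}}$ with the exchange involution, and view $\mathfrak g$ as the Lie algebra of skew operators of the standard hermitian module $(V,H)=R^{n+1}$. Since $n\ge2$, in both cases there are a hyperbolic pair $(v_1,v_{-1})$ and a vector $o\in V'=\{v_1,v_{-1}\}^\perp$ with $H(o,o)=1$. Write $V'=Ro\perp V''$. Let $\A=R\oplus V''$ be the structurable algebra of the hermitian form $-H|_{V''}$ \cite[\S8]{Allison78}:
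\[ (a,v)(b,w)=\bigl(ab-H(w,v),\,bv+\bar aw\bigr),\qquad\overline{(a,v)}=(\bar a,v). \]
Identify $(a,v)$ with $ao+v\in V'$, and put $(a,v)^*=(a,-v)$. Expanding the products gives
\[ V_{x,y}z=H(x,y^*)z+H(z,y^*)x-H(z,x)y^*. \]
The decomposition $V=Rv_1\oplus V'\oplus Rv_{-1}$ gives a $5$-grading of $\LL$. The maps $x\mapsto x_+=v_1\wedge x$ and $y\mapsto y_-=y^*\wedge v_{-1}$ are bijections $\A\to\LL_{\pm1}$, and the last formula shows that
\[ [[x_+,y_-],z_+]=(V_{x,y}z)_+,\qquad[[x_+,y_-],z_-]=-(V_{y,x}z)_-. \]
Both $\LL$ and $K(\A)$ are generated by their parts of degree $\pm1$, on which their even parts act faithfully. So these maps extend to an isomorphism $K(\A)\cong\LL$. Since $\LL$ is simple, so is $\A$.
\end{proof}

As a by-product we obtain a classification of Lie algebras. In characteristic $0$ or larger than $7$, such a list is known from \cite{FGG}; the following also holds in characteristics $5$ and $7$.

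\begin{corollary}
Let $\LL$ be a simple non-degenerate Lie algebra with a non-trivial finite $\mathbb Z$-grading and with descending chain condition on abelian inner ideals. Suppose that some proper non-trivial inner ideal is not minimal. Then $\LL$ is isomorphic, as a Lie ring, to one of the algebras in the proof of Theorem~\ref{th:exist}.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:saturate}, Proposition~\ref{pr:weyl} and Theorem~\ref{th:shadows}, $\LL$ has a division root grading of rank at least two. By \eqref{eq:bch}, the root groups of $\Delta(\LL)$ have no elements of order $2$ or $3$. Now apply Theorems~\ref{th:exist} and~\ref{th:unique}.
\end{proof}

\end{document}
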